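\documentclass[twocolumn,pra,aps,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{protocol}{Protocol}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Rh}{R_{\mathrm h}}
\newcommand{\Rr}{R_{\mathrm r}}
\newcommand{\Ru}{R_{\mathrm u}}
\newcommand{\esnd}{\varepsilon_{\mathrm{snd}}}
\newcommand{\wthr}{\omega_{\mathrm{thr}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\allowdisplaybreaks

\begin{document}

\title{Device-Independent Certification of GHZ Entanglement\\ at Near-Optimal Rates for Any Number of Parties}
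\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The users of a quantum network can test some of the states they receive with a Bell inequality and store the rest. We determine how many GHZ states such a test guarantees in the stored systems when neither the source nor the detectors are trusted. For the MABK test with $M$ parties, we multiply the previously certified rate by $M-1$. We also show that every score above the biseparable bound certifies a positive rate, which is linear in the excess and independent of $M$. Finally, we prove that the optimal rate against sources with memory equals the optimal rate against memoryless ones, and that our explicit rates are within a factor of three of it at every score.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many tasks envisaged for quantum networks, such as secret sharing~\cite{HBB}, conference key agreement~\cite{Murta}, and distributed sensing~\cite{Eldredge}, consume Greenberger--Horne--Zeilinger (GHZ) states shared by all users. A real network delivers noisy states, and these may be correlated from one use to the next. A natural figure of merit is the number of nearly perfect GHZ states that the users can distill from them by local operations and classical communication (LOCC).

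How large a number can be guaranteed to users who trust neither the source nor the detectors? A device-independent (DI) answer may rely only on the statistics of a Bell test. Arnon-Friedman and Bancal~\cite{AB} gave one for two parties, and Philip and Wilde~\cite{PW} extended it to $M$ parties by means of the Mermin--Ardehali--Belinskii--Klyshko (MABK) inequality~\cite{Mermin,Ardehali,BK}. Let $s$ be the MABK score divided by its quantum maximum, so that $s>1/\sqrt2$ witnesses genuine multipartite entanglement. To leading order, Ref.~\cite{PW} certifies $\Rh(s)/(M-1)$ GHZ states per stored round, where
\begin{equation}\label{eq:Rh}
\Rh(s)\coloneqq 1-2h_2\!\left(\frac{1-s}{2}\right)
\end{equation}
is the two-party rate of Ref.~\cite{AB} and $h_2$ is the binary entropy. This guarantee decays as the network grows, even for perfect devices. It is also empty for $1/\sqrt2<s<0.779$, even for two parties.

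Other work on this question has not closed either gap. Bell violations are known to imply distillability~\cite{ASW,Masanes}, but these results give no rate. Bounds from the conditional entropy~\cite{AB,ZZM} concern one-way distillation between two parties. There has been much recent progress on self-testing~\cite{Kaniewski,Cao,KZ}, and the least GHZ fidelity extractable at a given score is now known for every $M\geq3$~\cite{KZ}. That is a single-copy statement. As we explain after Theorem~\ref{thm:main}, any rate deduced from this fidelity alone is at most quadratic in $s-1/\sqrt2$.

In this paper, we keep the protocol of Ref.~\cite{PW} and prove three results about it. First, it certifies the full rate $\Rh(s)$ for every $M$, with an explicit finite-length correction that grows only as $2\log M$. Second, it certifies the rate
\begin{equation}\label{eq:Rr}
\Rr(s)\coloneqq\tfrac27\,(2s^2-1),
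\end{equation}
which is positive for all $s>1/\sqrt2$. To our knowledge, this is new even for $M=2$. Third, the optimal certifiable rate is exactly the least distillable entanglement of a state with score at least $s$. This quantity is at most
\begin{equation}\label{eq:Ru}
\Ru(s)\coloneqq1-h_2\!\left(\frac{1-\sqrt{2s^2-1}}{2}\right),
\end{equation}
and $\Ru\leq3\max\{\Rh,\Rr\}$. No analysis of the protocol can therefore lower our threshold or improve our rates by more than a factor of three.

In more detail, Sections~\ref{sec:def} and~\ref{sec:protocol} give the definitions and the protocol, and Section~\ref{sec:complete} recalls its completeness. Section~\ref{sec:sound} proves soundness and optimality. There we replace state merging and entropy accumulation by a one-shot form of multiparty hashing~\cite{BDSW,MS,CL}, iterated recurrence~\cite{BBPSSW,Murao}, and a de Finetti reduction~\cite{CKR,DSW,LW}. These tools are known. The new steps are two inequalities that tie their yields to the MABK score uniformly in $M$, namely \eqref{eq:pointwise} and Proposition~\ref{prop:linear}, and the passage from there to sources with memory.

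\section{Definitions and Setup}\label{sec:def}

This section introduces the bases, the entanglement measure, and the notion of certification that we use. All Hilbert spaces have finite but arbitrary dimension, $\log$ is binary, and $\ln$ is natural. We write
\begin{equation}\label{eq:phi}
\phi(y)\coloneqq1-h_2\!\left(\frac{1-y}{2}\right)=\frac1{\ln2}\sum_{l\geq1}\frac{y^{2l}}{2l(2l-1)} .
\end{equation}

\begin{definition}
Given real phases $\theta_u$, the twisted GHZ basis of $M$ qubits consists of the vectors
\begin{equation}
\ket{\psi_{v,u}}\coloneqq\frac{1}{\sqrt2}\left[\ket{0,u}+(-1)^ve^{\mathrm i\theta_u}\ket{1,\bar u}\right],
\end{equation}
where $v\in\{0,1\}$, $u=(u_2,\ldots,u_M)\in\{0,1\}^{M-1}$, and $\bar u$ is the complement of $u$. The GHZ basis is the case $\theta_u=0$, and $\Phi$ denotes its element with $v=0$ and $u=0$.
\end{definition}

\begin{definition}
The one-shot distillable entanglement $E_D^\varepsilon(\rho)$ is the largest $\log d$ such that LOCC can turn $\rho$ into a state whose overlap with $d^{-1/2}\sum_{i<d}\ket{i}^{\otimes M}$ is at least $1-\varepsilon$. Its asymptotic version is
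\begin{equation}
E_D(\rho)\coloneqq\inf_{\varepsilon\in(0,1)}\liminf_{n\to\infty}\frac1nE_D^\varepsilon(\rho^{\otimes n}).
\end{equation}
\end{definition}

A GHZ state of rank $d$ can be converted by LOCC into $\lfloor\log d\rfloor$ copies of $\Phi$, so we count copies of $\Phi$. By composing protocols, if LOCC turns copies of $\rho$ into copies of finitely many states $\rho_d$ at simultaneous asymptotic rates $y_d$, then
\begin{equation}\label{eq:compose}
E_D(\rho)\geq\sum_dy_dE_D(\rho_d).
\end{equation}

\begin{definition}[DIMEC protocol~\cite{AB,PW}]
Consider an LOCC protocol that either aborts or accepts. Let $\Omega$ be the event that it accepts and $\rho_{|\Omega}$ its final state given $\Omega$. It is a DI multipartite entanglement certification (DIMEC) protocol with parameters $(\varepsilon_{\mathrm{cmp}},\esnd,\varepsilon,L)$ if:
\begin{enumerate}
\item Completeness: an honest implementation aborts with probability at most $\varepsilon_{\mathrm{cmp}}$.
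\item Soundness: for all sources and devices, either $\Pr[\Omega]<\esnd$ or $E_D^\varepsilon(\rho_{|\Omega})\geq L$.
\end{enumerate}
\end{definition}

As in Refs.~\cite{AB,PW}, soundness asserts that a distillation map exists. That map may depend on the devices.

\section{Device-Independent Multipartite Entanglement Certification Protocol}\label{sec:protocol}

We begin with the Bell test. On input $x_i\in\{0,1\}$, party $i$ performs a binary measurement with outcome $a_i\in\{0,1\}$ and observable $O^i_{x_i}$, which is a Hermitian contraction.

\begin{definition}
Let $\mathcal K_1\coloneqq O^1_0$ and
\begin{multline}
\mathcal K_M\coloneqq\tfrac12\mathcal K_{M-1}\otimes(O^M_0+O^M_1)\\+\tfrac12\overline{\mathcal K}_{M-1}\otimes(O^M_0-O^M_1),
\end{multline}
where the bar exchanges the two inputs of every party. The normalized MABK operator is $B\coloneqq2^{(1-M)/2}\mathcal K_M$, and the score of a state $\rho$ is $\Tr[B\rho]$.
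\end{definition}

The quantity $\beta_M$ of Ref.~\cite{PW} is $2\sqrt2$ times the score. Appendix~\ref{app:mabk} shows that
\begin{equation}\label{eq:expand}
B=2^{1-M}\sum_{x\in\{0,1\}^M}c_x\bigotimes_iO^i_{x_i},
\end{equation}
where $c_x=\cos[\frac\pi4(2|x|-M+1)]$ and $|x|$ is the Hamming weight. In the MABK game, the inputs are uniform and the parties win if $c_x(-1)^{a_1+\cdots+a_M}>0$. For even $M$, every $|c_x|$ is $1/\sqrt2$. For odd $M$, half of the $|c_x|$ are $1$ and the rest are $0$. The winning probability is therefore
\begin{equation}\label{eq:win}
\omega_0+\kappa\Tr[B\rho],\quad(\omega_0,\kappa)=\begin{cases}(\frac12,\frac1{2\sqrt2})&M\text{ even},\\(\frac14,\frac14)&M\text{ odd}.\end{cases}
\end{equation}

\begin{protocol}[\cite{PW}]\label{pro}
The arguments are the number of rounds $n$, the test probability $\gamma\in(0,1)$, the expected winning probability $\omega_{\exp}$, and a tolerance $\delta_{\mathrm{est}}>0$. In each round $j\in[n]$:
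\begin{enumerate}
\item The source sends one system to each party.
\item The parties draw $T_j\in\{0,1\}$ with $\Pr[T_j=1]=\gamma$.
\item If $T_j=1$, they play the MABK game and set $W_j=1$ for a win and $W_j=0$ for a loss.
\item If $T_j=0$, they store their systems and set $W_j=0$.
\end{enumerate}
They accept if $\sum_jW_j\geq\gamma n\wthr$, where $\wthr\coloneqq\omega_{\exp}-\delta_{\mathrm{est}}/\gamma$.
\end{protocol}

We work in the sequential model of Ref.~\cite{AB}. The transcript of test choices, inputs, and outputs is public and is part of the final state. The source may read the earlier transcript and keep a quantum memory, so different rounds may be entangled. Each device measures only the system it receives in the current round, in a way that may depend on the earlier transcript. The random choices of a round are independent of everything that precedes them, and stored systems are out of reach of the source and the devices.

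From now on, $s\coloneqq(\wthr-\omega_0)/\kappa$ is the threshold score of the protocol. We call a rate $R$ \emph{certifiable} if, for all $\varepsilon,\esnd\in(0,1)$ and all large $n$, Protocol~\ref{pro} is sound with $L=n(1-\gamma)R$. The benchmark for such rates is
\begin{equation}
\mathcal E_M(s)\coloneqq\inf\{E_D(\rho):\Tr[B\rho]\geq s\},
\end{equation}
where the infimum is over all $M$-partite states and all observables. Our main result, Theorem~\ref{thm:main}, shows that this benchmark is attained and bounds it from both sides.

\section{Completeness}\label{sec:complete}

An honest implementation has independent and identically distributed (IID) rounds and wins the game with probability at least $\omega_{\exp}$. Since the protocol is unchanged, so is its completeness.

\begin{proposition}[\cite{AB,PW}]\label{prop:cmp}
An honest implementation aborts with probability at most $\exp(-2n\delta_{\mathrm{est}}^2)$.
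\end{proposition}

\begin{proof}
The $W_j$ are IID bits with mean at least $\gamma\wthr+\delta_{\mathrm{est}}$. The claim is Hoeffding's inequality~\cite{Hoeffding}.
\end{proof}

\section{Soundness}\label{sec:sound}

In this section, we first reduce each stored system to $M$ qubits and describe a one-shot distillation procedure. We use it to obtain the rate $\Rh$ at finite length. We then derive $\Rr$ for IID states, and finally show that every IID guarantee carries over to sources with memory.

\subsection{Reduction to Qubits}

We use two known facts, whose short proofs are recalled in Appendix~\ref{app:mabk}. Call an observable \emph{equatorial} if it equals $\cos\vartheta\,\sigma_x+\sin\vartheta\,\sigma_y$ for some angle $\vartheta$.

\begin{lemma}[Naimark, Jordan]\label{lem:jordan}
For Hermitian contractions $O_0,O_1$, there are an isometry $J$ and equatorial observables $O_{x,d}$ such that $O_x=J^\dagger(\sum_d\ket d\!\bra d\otimes O_{x,d})J$ for $x=0,1$.
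\end{lemma}

\begin{lemma}[\cite{SG,WW}]\label{lem:spec}
If all observables are equatorial, there is a twisted GHZ basis in which
\begin{equation}
B\ket{\psi_{v,u}}=(-1)^v\mu_u\ket{\psi_{v,u}},\quad\mu_u\geq0,\quad\sum_u\mu_u^2=1.
\end{equation}
\end{lemma}

In the \emph{qubit reduction}, each party applies its isometry $J$, measures its label $d$, and announces it. This LOCC operation leaves $M$ qubits with known equatorial observables. Because $B$ is multilinear in the observables, the average score is unchanged.

\subsection{One-Shot GHZ Hashing}

Ref.~\cite{PW} distills a Bell pair for each of $M-1$ links, which is the origin of the factor $1/(M-1)$. Multiparty hashing~\cite{MS,CL} avoids this, because one parity check reveals information about the bit flips of all parties at once; see also Ref.~\cite{SW}.

We need a version that handles twisted bases and correlated errors. It must also work without knowing how the noise is divided between bit flips and phase flips. For that purpose we let the number of checks adapt to the data, as in interactive information reconciliation~\cite{HTW}. For $N$ systems, we write $\bv\in\{0,1\}^N$ for the string of labels $v$, $\bu_i\in\{0,1\}^N$ for the string of labels $u_i$, and $\bu=(\bu_2,\ldots,\bu_M)$.

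\begin{lemma}\label{lem:hash}
Let the parties share $N$ systems of $M$ qubits in an arbitrary state $\tau$. Fix a twisted GHZ basis for each system, and let $(\mathbf V,\mathbf U)$ be the outcome that a measurement in these bases would give. Let $Q_2,\ldots,Q_M$ and $Q(\cdot|\bu)$ be subnormalized distributions on $\{0,1\}^N$, and put $q(\bu)\coloneqq\min_iQ_i(\bu_i)$. Let $S\in\mathbb R$ and $k\in\mathbb N$ satisfy $L\coloneqq\lfloor S\rfloor-2k-1\geq1$. Then an LOCC channel that does not depend on $\tau$ produces $\Phi^{\otimes L}$ with infidelity at most
\begin{equation}\label{eq:hash}
M2^{-k}+\Pr\!\left[2^Nq(\mathbf U)\,Q(\mathbf V|\mathbf U)<2^S\right].
\end{equation}
\end{lemma}

\begin{proof}
All random choices below are public. Call $(\bv,\bu)$ \emph{good} if $2^Nq(\bu)Q(\bv|\bu)\geq2^S$.

\emph{Step 0.} On each system and for each $i\geq2$, parties $1$ and $i$ jointly apply $\sigma_z\otimes\sigma_z$ with probability $1/2$. This removes the coherence between different values of $\bu$ without changing the law of $(\mathbf V,\mathbf U)$. We may thus treat $\bu$ as a fixed unknown. The state is then supported on the vectors in which party $1$ holds some string $\bx$ and party $i$ holds $\bx\oplus\bu_i$.

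\emph{Step 1.} For $m=1,2,\ldots$, the parties draw a uniform $\mathbf a_m\in\{0,1\}^N$, and each measures and announces the parity of its string along $\mathbf a_m$. This reveals every $\mathbf a_m\cdot\bu_i$ and acts on the state as a measurement of $\mathbf a_m\cdot\bx$. A string $\bz$ is \emph{admissible} for $i$ at time $m$ if $Q_i(\bz)\geq2^{k-m}$ and $\bz$ has the same $m$ parities as $\bu_i$. The parties stop as soon as every $i$ has an admissible string, which they take as their estimate of $\bu_i$. They give up if this has not happened by time $N-L$.

To become admissible, a string $\bz\neq\bu_i$ must pass the first $\lceil k-\log Q_i(\bz)\rceil$ checks, which has probability at most $2^{-k}Q_i(\bz)$. Hence, except with probability $(M-1)2^{-k}$, no wrong string is ever admissible. In that case the parties learn $\bu$ at the time
\begin{equation}\label{eq:stop}
m=k+\lceil-\log q(\bu)\rceil<k+1-\log q(\bu),
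\end{equation}
unless they give up first. If they do, no $(\bv,\bu)$ is good, since a good pair gives $m<N-S+k+1\leq N-L$. Let $P$ be the matrix with rows $\mathbf a_1,\ldots,\mathbf a_m$, and let $\mathbf y$ be the measured value of $P\bx$.

\emph{Step 2.} Party $i$ flips the bits marked by $\bu_i$, and party $1$ removes the phases $e^{\mathrm i\theta_u}$. Then all parties flip the bits marked by a uniform string $\mathbf r$ and replace $\mathbf y$ by $\mathbf y\oplus P\mathbf r$. The matrix $P$ depends only on $\bu$ and the random checks, so the result is the same as if these unitaries had preceded the measurement of $P\bx$.

In that order, the first two operations map the basis vector labeled $(\bv,\bu)$ to $2^{-N/2}\sum_{\bx}(-1)^{\bv\cdot\bx}\ket{\bx}^{\otimes M}$. The third multiplies it by $(-1)^{\bv\cdot\mathbf r}$, which dephases $\bv$ because $\mathbf r$ is not used again. The parties therefore hold a state proportional to
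\begin{equation}
\sum_{\bx:\,P\bx=\mathbf y}(-1)^{\bv\cdot\bx}\ket{\bx}^{\otimes M},
\end{equation}
with $\bv$ distributed as $\mathbf V$ given $\mathbf U=\bu$.

\emph{Step 3.} Let $N'\coloneqq\dim\ker P\geq N-m\geq L$. The parties choose a solution $\bx_0$ of $P\bx_0=\mathbf y$ and a matrix $G$ whose columns are a uniformly random ordered basis of $\ker P$. Each applies $\ket{\bx_0\oplus G\boldsymbol\xi}\mapsto\ket{\boldsymbol\xi}$. This gives $N'$ GHZ states whose signs form the string $G^{\mathsf T}\bv$. Measuring $\sigma_x$ on all qubits of the first $N'-L$ of them reveals the first $N'-L$ bits of this string. The parties pick any $\bz$ with $(\bz,\bu)$ good that is consistent with these bits, and party $1$ corrects the last $L$ signs according to $G^{\mathsf T}\bz$.

By \eqref{eq:stop}, the number of $\bz$ with $(\bz,\bu)$ good is at most $2^{N-S}q(\bu)<2^{N-S+k+1-m}$. Suppose that $(\bv,\bu)$ is good. A candidate $\bz$ can cause an error only if $G^{\mathsf T}(\bz\oplus\bv)\neq0$. Whether this holds does not depend on the choice of basis, and if it does, the vector is uniform over the nonzero strings. Its first $N'-L$ bits then vanish with probability at most $2^{L-N'}\leq2^{L+m-N}$. By the union bound, Step 3 fails with probability at most $2^{L-S+k+1}\leq2^{-k}$.

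Outside the failure events counted in \eqref{eq:hash}, the output is exactly $\Phi^{\otimes L}$.
\end{proof}

For IID copies of an $M$-qubit state $\rho$, we may take $Q_i$ and $Q$ to be the true distributions. The law of large numbers then recovers the familiar yield~\cite{MS,CL}
\begin{equation}\label{eq:iidhash}
E_D(\rho)\geq1-H(V|U)-\max_iH(U_i).
\end{equation}

\subsection{Finite-Length Bound}\label{sec:finite}

To apply Lemma~\ref{lem:hash}, we need distributions that are determined by the observables alone and whose product is controlled by the eigenvalue of $B$. Fix $s\in(1/\sqrt2,1)$ and define
\begin{align}
\lambda&\coloneqq\log\frac{1+s}{1-s},\\
f(y)&\coloneqq\lambda y+\log(1-s^2)-1=\Rh(s)+\lambda(y-s).
\end{align}

\begin{lemma}\label{lem:point}
Let $\mu_u\geq0$ with $\sum_u\mu_u^2=1$. There are subnormalized distributions $Q_i$ and $Q(\cdot|u)$ on $\{0,1\}$ such that, for all $i$, $u$, and $v$,
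\begin{equation}\label{eq:pointwise}
\log\!\left[2\,Q_i(u_i)\,Q(v|u)\right]\geq f\big((-1)^v\mu_u\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda'\coloneqq\lambda\ln2$ and $\nu_{i,b}\coloneqq\max\{\mu_u:u_i=b\}$. Define
\begin{equation}
Q_i(b)\coloneqq\frac{\cosh(\lambda'\nu_{i,b})}{1+\cosh\lambda'},\quad
Q(v|u)\coloneqq\frac{e^{\lambda'(-1)^v\mu_u}}{2\cosh(\lambda'\mu_u)}.
\end{equation}
Since $\nu_{i,0}^2+\nu_{i,1}^2\leq1$, we have $\nu_{i,0}^{2l}+\nu_{i,1}^{2l}\leq1$ for all $l\geq1$. The power series of $\cosh$ then gives $Q_i(0)+Q_i(1)\leq1$. The claim follows from $\nu_{i,u_i}\geq\mu_u$ and $1+\cosh\lambda'=2/(1-s^2)$.
\end{proof}

\begin{proposition}\label{prop:finite}
For all $n\in\mathbb N$, $s\in(1/\sqrt2,1)$, and $\varepsilon,\esnd\in(0,1)$, Protocol~\ref{pro} is sound with
\begin{multline}\label{eq:L}
L=n(1-\gamma)\Rh(s)-\frac{\lambda}{\gamma\kappa}\sqrt{\frac n2\ln\frac{2}{\varepsilon\esnd}}\\-2\log\frac M\varepsilon-6 .
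\end{multline}
\end{proposition}

\begin{proof}
We may assume that $L>0$ and $\Pr[\Omega]\geq\esnd$. The parties apply the qubit reduction to each stored system, using the observables that the devices would have used in that round.

Consider a virtual experiment in which the resulting qubits are measured in the basis of Lemma~\ref{lem:spec}. Let $Y_j\in[-1,1]$ be the eigenvalue of $B$ obtained in round $j$, with $Y_j=0$ in test rounds. Later rounds do not act on stored systems. We may therefore perform the reduction and this measurement at the time of storage without changing the joint law of the outcomes.

Condition on the transcript, labels, and virtual outcomes of the rounds before $j$. The system emitted in round $j$ then has a definite state and definite observables, and hence a score $s_j$. As $T_j$ is drawn independently, the conditional means of $(1-T_j)Y_j$ and $W_j$ are $(1-\gamma)s_j$ and $\gamma(\omega_0+\kappa s_j)$. It follows that
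\begin{multline}
\xi_j\coloneqq(1-T_j)f(Y_j)-(1-\gamma)\Rh(s)\\-\frac{(1-\gamma)\lambda}{\gamma\kappa}\,(W_j-\gamma\wthr)
\end{multline}
has conditional mean zero.

Up to an additive constant, $\xi_j$ equals $0$, or $-(1-\gamma)\lambda/(\gamma\kappa)$, or a value in $[f(1)-2\lambda,f(1)]$. We have $0<f(1)<1$, $\lambda>2$, and $\kappa<1/2$. All these values thus lie in the interval of length $\lambda/(\gamma\kappa)$ with upper end $f(1)$.

Let $S$ be the first line of the right-hand side of \eqref{eq:L}. On $\Omega$,
\begin{equation}
\sum_{j:T_j=0}f(Y_j)\geq n(1-\gamma)\Rh(s)+\sum_j\xi_j .
\end{equation}
The Azuma--Hoeffding inequality~\cite{Hoeffding,Azuma} now gives
\begin{equation}\label{eq:azuma}
\Pr\Big[\sum_{j:T_j=0}f(Y_j)<S\,\Big|\,\Omega\Big]\leq\frac{\varepsilon\esnd/2}{\Pr[\Omega]}\leq\frac\varepsilon2 .
\end{equation}

For each accepted transcript and each value of the labels, apply Lemma~\ref{lem:hash} to the $N$ stored systems. Use the products of the distributions from Lemma~\ref{lem:point}, and take $k=\lceil\log(2M/\varepsilon)\rceil$. By \eqref{eq:pointwise},
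\begin{equation}
\log\!\left[2^Nq(\mathbf U)Q(\mathbf V|\mathbf U)\right]\geq\sum_{j:T_j=0}f(Y_j).
\end{equation}
Averaging \eqref{eq:hash} and using \eqref{eq:azuma}, the infidelity is at most $\varepsilon$. The number of GHZ states is $\lfloor S\rfloor-2k-1\geq L$.
\end{proof}

\subsection{Recurrence and Small Violations}

Hashing fails for $s<0.779$, so we precede it by rounds of recurrence~\cite{BBPSSW,Murao}, all of which compare bit flips. Such repeated comparisons are familiar from two-way key distillation~\cite{GL}. The idea is as follows. In the hardest case, the most likely flip pattern has probability $(1+t)/2$ with $t$ small. One round then roughly doubles $t$ and keeps a quarter of the copies, so the product of $t^2$ and the number of copies is preserved. The Bell violation ensures that phase errors are still tolerable when $t$ reaches order one.

Let $g(x)\coloneqq(1+x)\log(1+x)-x\log x$, which is increasing. We need three scalar inequalities, proved in Appendix~\ref{app:scalar}.

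\begin{lemma}\label{lem:scalar}
For $y\in(0,1]$, $x\in[\frac1{144},\frac1{12}]$, and $r\in[0,1]$,
\begin{align}
\phi(y)-\tfrac87\ln y&\geq0.78,\label{eq:s1}\\
g(x)-\tfrac17\ln x&\leq0.78,\label{eq:s2}\\
\left[1-\tfrac12(1-r)^2\right]^4&\geq r.\label{eq:s3}
\end{align}
Moreover, $g(1/144)<0.06$.
\end{lemma}

\begin{proposition}\label{prop:linear}
For every $M\geq2$, every state $\rho$, and all observables,
\begin{equation}\label{eq:linear}
E_D(\rho)\geq\tfrac27\left(2\Tr[B\rho]^2-1\right).
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side is convex in the score. By the qubit reduction and \eqref{eq:compose}, it suffices to treat $M$ qubits with equatorial observables. We may assume that $\Delta\coloneqq2\Tr[B\rho]^2-1>0$.

\emph{The Bell constraint.} Let $p_u$ be the weight of $\rho$ on the span of $\ket{0,u}$ and $\ket{1,\bar u}$, and let $w_u\coloneqq2|\bra{0,u}\rho\ket{1,\bar u}|\leq p_u$. Lemma~\ref{lem:spec} and the Cauchy--Schwarz inequality give
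\begin{equation}
\frac12<\Tr[B\rho]^2\leq\Big(\sum_u\mu_uw_u\Big)^2\leq\sum_uw_u^2\leq\max_uw_u .
\end{equation}
After local bit flips, we may assume that the maximum is at $u=0$. After a phase gate on party $1$, the corresponding matrix element is positive. Put
\begin{equation}
p\coloneqq p_0>\tfrac12,\quad t\coloneqq2p-1,\quad r\coloneqq\frac{1-p}{p},\quad\alpha\coloneqq\frac{w_0}{p}.
\end{equation}
Since $\sum_uw_u^2\leq p^2\alpha^2+(1-p)^2$, we obtain
\begin{equation}\label{eq:D}
0<\Delta\leq D(\alpha^2),\quad D(y)\coloneqq t^2-2p^2(1-y).
\end{equation}
The affine function $D$ vanishes at $y_0\coloneqq1-(1-r)^2/2\geq1/2$, because $t/p=1-r$. Hence $\alpha^2\in(y_0,1]$.

\emph{The yield.} The parties apply a random element of the stabilizer group of $\Phi$. This makes the state diagonal in the GHZ basis, with $\Pr[U=u]=p_u$ and with $(-1)^V$ having mean $\alpha$ given $U=0$.

In a round of recurrence, each party applies a CNOT from one copy to another and measures the target in the computational basis. The source copy is kept if all outcomes agree. On copies labeled $(v,u)$ and $(v',u')$, this happens exactly when $u=u'$, and the kept copy has label $(v\oplus v',u)$.

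Let $K=2^\ell$ and $\Sigma_K\coloneqq\sum_up_u^K$. After $\ell$ rounds, $\Pr[U=u]=p_u^K/\Sigma_K$, and the mean of $(-1)^V$ given $U=0$ is $\alpha^K$. The next round would succeed with probability $\Sigma_{2K}/\Sigma_K^2$. The number of surviving copies per initial copy is therefore
\begin{equation}
y_K=\prod_{j<\ell}\frac{\Sigma_{2^{j+1}}}{2\Sigma_{2^j}^2}=\frac{\Sigma_K}{K\prod_{j<\ell}\Sigma_{2^j}}\geq\frac{t\,\Sigma_K}{Kp^K}.
\end{equation}
The last step uses $\Sigma_{2^j}\leq p^{2^j}+(1-p)^{2^j}$ and
\begin{equation}
t\prod_{j<\ell}\left[p^{2^j}+(1-p)^{2^j}\right]=p^K-(1-p)^K .
\end{equation}

Let $p'\coloneqq p^K/\Sigma_K$, so that $1/p'-1\leq r^K\leq1$. For the surviving copies, $H(V|U)\leq1-p'\phi(\alpha^K)$. Also $\Pr[U_i=1]\leq1-p'\leq1/2$, so $H(U_i)\leq h_2(p')=p'g(1/p'-1)$. By \eqref{eq:iidhash}, each survivor yields at least $p'[\phi(\alpha^K)-g(r^K)]$ GHZ states. Since $y_Kp'\geq t/K$ and $E_D\geq0$, for every power of two $K$,
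\begin{equation}\label{eq:yield}
E_D(\rho)\geq\frac tK\left[\phi(\alpha^K)-g(r^K)\right].
\end{equation}
The number of parties does not appear in this bound.

\emph{The choice of $K$.} If $r<1/144$, take $K=1$. Then $t>0.98$ and $g(r)<0.06$, while $\phi(\alpha)\geq\alpha^2/(2\ln2)>0.36$ by \eqref{eq:phi}. Thus $E_D(\rho)>0.294>2/7\geq2\Delta/7$.

Otherwise, let $K$ be the least power of two with $r^K\leq1/12$. Then $r^K\geq1/144$. Inserting \eqref{eq:s1} and \eqref{eq:s2} in \eqref{eq:yield}, the factor $K$ cancels and
\begin{equation}\label{eq:log}
E_D(\rho)\geq\frac t7\ln\frac{\alpha^8}{r}.
\end{equation}
The function $\frac t2\ln(y^4/r)-D(y)$ is concave in $y$. It is nonnegative at $y_0$ by \eqref{eq:s3}. It is nonnegative at $y=1$ because $\ln(1/r)=\ln\frac{1+t}{1-t}\geq2t$. It is therefore nonnegative at $y=\alpha^2$, and \eqref{eq:D} and \eqref{eq:log} give $E_D(\rho)\geq2\Delta/7$.
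\end{proof}

Proposition~\ref{prop:linear} also gives the continuity of $\mathcal E_M$, which we need below.

\begin{lemma}\label{lem:cont}
For $1/\sqrt2<s<s'\leq1$,
\begin{equation}
0\leq\mathcal E_M(s')-\mathcal E_M(s)\leq\frac{s'-s}{1-s}\eqqcolon\zeta .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is immediate. Let $\rho$ have score at least $s$, so that $e\coloneqq E_D(\rho)>0$ by Proposition~\ref{prop:linear}. Let $\rho'$ be $\rho$ with probability $1-\zeta$ and a GHZ state with probability $\zeta$, where every party holds a flag that identifies the case. With observables controlled by the flag, $\rho'$ has score at least $s'$. Asymptotically, each copy of $\rho'$ can be made by LOCC from $1-\zeta+\zeta/e$ copies of $\rho$. By \eqref{eq:compose}, $E_D(\rho')\leq(1-\zeta)e+\zeta\leq e+\zeta$.
\end{proof}

\subsection{Removing the IID Assumption}

Recurrence is nonlinear in the state, so the argument of Section~\ref{sec:finite} does not apply to it directly. We prove a general reduction instead. Its first ingredient is a distillation map that serves a whole family of states. Related results for two parties were recently obtained for unknown IID states~\cite{Tirone,Takagi} and for almost-IID sources~\cite{Datta,MR}. We prove the multipartite form that we need in Appendix~\ref{app:uniform}.

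\begin{lemma}\label{lem:uniform}
Let $\mathcal C$ be a compact set of states on a fixed $M$-partite space, and let $0<R<E_D(\sigma)$ for all $\sigma\in\mathcal C$. There is $c>0$ such that, for all large $N$, a single LOCC channel $\mathcal L_N$ maps $\sigma^{\otimes N}$ to $\Phi^{\otimes\lceil RN\rceil}$ with infidelity at most $2^{-cN}$ for every $\sigma\in\mathcal C$.
\end{lemma}

\begin{proposition}\label{prop:iid}
Let $s\in(1/\sqrt2,1)$ and $0<R<\mathcal E_M(s)$. There is $c>0$ such that, for all large $n$, Protocol~\ref{pro} is sound with $L=n(1-\gamma)R$ and $\varepsilon=\esnd=2^{-cn}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cont}, we can choose $\eta>0$ and $R'$ with
\begin{equation}
R/(1-\eta)<R'<\mathcal E_M(s-3\eta).
\end{equation}
The positive constants $c_1,c_2,c_3$ below, and the meaning of ``large $n$'', do not depend on the source or the devices.

\emph{A fixed Hilbert space.} Choose a finite grid of angles so fine that rounding all $2M$ equatorial angles to it changes $B$ by at most $\eta$ in norm. After the qubit reduction, each party keeps its qubit and a register holding its two rounded angles. Every stored system now lives on a fixed space $\hat{\mathcal H}$. The equatorial observables controlled by the registers define a fixed MABK operator $\hat B$ on $\hat{\mathcal H}$, with $\|\hat B\|\leq1$.

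The parties permute the $N$ stored systems at random and forget the transcript. Let $\tau_N$ be the resulting subnormalized state on the event that the protocol accepts and stores $N$ systems. It is permutation invariant.

\emph{Concentration.} Let $\Pi_N$ project onto the eigenvalues at least $s-2\eta$ of the average of $\hat B$ over the $N$ systems, and let $\Pi_N^\perp\coloneqq I-\Pi_N$. Repeat the virtual experiment of Proposition~\ref{prop:finite}, with $Y_j$ now the outcome of measuring $\hat B$. In a storage round, its conditional mean is at least $s_j-\eta$. Hence the bounded variables
\begin{equation}
\xi_j\coloneqq(1-T_j)(Y_j-s+\eta)-\frac{1-\gamma}{\gamma\kappa}(W_j-\gamma\wthr)
\end{equation}
have nonnegative conditional means.

Put $N_0\coloneqq(1-\eta)(1-\gamma)n$. If the protocol accepts with $N\geq N_0$ and the stored $Y_j$ average less than $s-2\eta$, then $\sum_j\xi_j<-\eta N_0$. The Azuma--Hoeffding inequality for this event, and Hoeffding's inequality for the event $N<N_0$, give for large $n$
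\begin{equation}\label{eq:conc}
\sum_{N<N_0}\Tr\tau_N+\sum_{N\geq N_0}\Tr[\Pi_N^\perp\tau_N]\leq2^{-c_1n}.
\end{equation}

\emph{The de Finetti step.} Apply Lemma~\ref{lem:uniform} with rate $R'$ to $\mathcal C\coloneqq\{\sigma:\Tr[\hat B\sigma]\geq s-3\eta\}$. Let $E_N\coloneqq I-\mathcal L_N^\dagger(\Phi^{\otimes\lceil R'N\rceil})$, so that $0\leq E_N\leq I$. For large $N$ and every state $\sigma$ on $\hat{\mathcal H}$,
\begin{equation}\label{eq:product}
\Tr[\Pi_N\sigma^{\otimes N}]\,\Tr[E_N\sigma^{\otimes N}]\leq2^{-c_2N}.
\end{equation}
Indeed, the second factor is exponentially small if $\sigma\in\mathcal C$. Otherwise the first is at most $e^{-N\eta^2/2}$ by Hoeffding's inequality.

We now use the constrained form~\cite{DSW,LW} of the postselection argument~\cite{CKR}. The operator $\Pi_N\tau_N\Pi_N$ is permutation invariant. Its canonical purification $\ket\Psi$ thus lies in the symmetric subspace of $(\hat{\mathcal H}\otimes\hat{\mathcal H})^{\otimes N}$, whose dimension $d_N$ is polynomial in $N$. Consequently
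\begin{equation}
\ket\Psi=d_N\int\langle\chi^{\otimes N}|\Psi\rangle\,\ket{\chi}^{\otimes N}\,d\chi,
\end{equation}
where $d\chi$ is the uniform probability measure on unit vectors. Since $\Pi_N\ket\Psi=\ket\Psi$ and $\|\Psi\|\leq1$, we have $|\langle\chi^{\otimes N}|\Psi\rangle|\leq\|\Pi_N\chi^{\otimes N}\|$. The triangle inequality and \eqref{eq:product} give
\begin{equation}\label{eq:df}
\Tr[E_N\Pi_N\tau_N\Pi_N]=\big\|\sqrt{E_N}\,\Psi\big\|^2\leq d_N^2\,2^{-c_2N}.
\end{equation}

Finally, $\tau_N\leq2\Pi_N\tau_N\Pi_N+2\Pi_N^\perp\tau_N\Pi_N^\perp$. Together with \eqref{eq:conc} and \eqref{eq:df}, this shows that for large $n$
\begin{equation}
\sum_{N<N_0}\Tr\tau_N+\sum_{N\geq N_0}\Tr[E_N\tau_N]\leq2^{-c_3n}.
\end{equation}
For $N\geq N_0$, the channel $\mathcal L_N$ outputs at least $n(1-\gamma)R$ GHZ states, and any surplus is measured away. The infidelity given $\Omega$ is therefore at most $2^{-c_3n}/\Pr[\Omega]$. Taking $c=c_3/2$ completes the proof.
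\end{proof}

\subsection{Optimal Rate}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $M\geq2$ and $\gamma\in(0,1)$, and let the threshold score be $s\in(1/\sqrt2,1)$.
\begin{enumerate}
\item For all $n$, $\varepsilon$, and $\esnd$, Protocol~\ref{pro} is a DIMEC protocol with $\varepsilon_{\mathrm{cmp}}=\exp(-2n\delta_{\mathrm{est}}^2)$ and with $L$ given by \eqref{eq:L}.
\item The supremum of the certifiable rates is $\mathcal E_M(s)$. Every smaller rate is certified with errors exponentially small in $n$.
\item With $R_*\coloneqq\max\{\Rh(s),\Rr(s)\}$,
\begin{equation}\label{eq:main}
0<R_*\leq\mathcal E_M(s)\leq\Ru(s)\leq3R_* .
\end{equation}
\end{enumerate}
For $s\leq1/\sqrt2$, no positive rate is certifiable.
\end{theorem}

\begin{proof}
Item 1 combines Propositions~\ref{prop:cmp} and~\ref{prop:finite}. Achievability in item 2 is Proposition~\ref{prop:iid}.

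For the converse, let $R$ be certifiable and let $\rho$ have score strictly above $s$. Run the protocol on IID copies of $\rho$, so that $\Pr[\Omega]\to1$. For any $\eta>0$, the parties can prepare $\rho_{|\Omega}$ with vanishing error from $\lceil(1+\eta)(1-\gamma)n\rceil$ copies of $\rho$, by sampling the transcript classically. Soundness for every $\varepsilon$ then implies $E_D(\rho)\geq R/(1+\eta)$, and so
\begin{equation}\label{eq:converse}
R\leq E_D(\rho).
\end{equation}
Thus $R\leq\mathcal E_M(s')$ for all $s'\in(s,1]$, and $R\leq\mathcal E_M(s)$ by Lemma~\ref{lem:cont}.

In item 3, the bound $\mathcal E_M\geq\Rh$ follows from items 1 and 2, and $\mathcal E_M\geq\Rr$ is Proposition~\ref{prop:linear}.

For the upper bound, we adapt the CHSH attack of Ref.~\cite{Acin}, which has also been used to bound key rates from above~\cite{AL,KHD}. Parties $i\geq2$ measure $O^i_0=\sigma_x$ and $O^i_1=\sigma_y$. For $\vartheta\in[0,\pi/4]$, party $1$ measures
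\begin{equation}
O_0^1=e^{\mathrm i\vartheta}\ket0\!\bra1+\text{h.c.},\quad O_1^1=-\mathrm ie^{-\mathrm i\vartheta}\ket0\!\bra1+\text{h.c.}
\end{equation}
In the notation of \eqref{eq:B}, $C_1=\cos\vartheta\ket0\!\bra1-\mathrm i\sin\vartheta\ket1\!\bra0$ and $C_i=\ket0\!\bra1$ for $i\geq2$. Hence $\mu_0=\cos\vartheta$ and $\mu_{\bar0}=\sin\vartheta$, where $\bar0$ is the all-ones string. For $t\in[0,1]$, take $\tan\vartheta=(1-t)/(1+t)$ and, in the eigenbasis of $B$,
\begin{equation}
\rho_t\coloneqq\frac{1+t}2\ket{\psi_{0,0}}\!\bra{\psi_{0,0}}+\frac{1-t}2\ket{\psi_{0,\bar0}}\!\bra{\psi_{0,\bar0}} .
\end{equation}
Its score is $\sqrt{(1+t^2)/2}$. Across the cut between party $1$ and the rest, $\rho_t$ is locally equivalent to a mixture of two Bell states with weights $(1\pm t)/2$. The distillable entanglement of that mixture is $\phi(t)$~\cite{Rains}. A GHZ state is an ebit across the same cut, so $E_D(\rho_t)\leq\phi(t)$.

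Choosing $t=\sqrt{2s^2-1}$ gives $\mathcal E_M(s)\leq\Ru(s)$. For $s\leq1/\sqrt2$, letting $t\to0$ in \eqref{eq:converse} proves the last sentence of the theorem.

It remains to compare $\Ru=\phi(t)$ with $R_*$, for $t=\sqrt{2s^2-1}$. By \eqref{eq:phi}, $\phi(t)/t^2$ is increasing, and $\phi(0.8)<0.54<\frac67(0.8)^2$. Hence $\Ru\leq3\Rr$ for $t\leq0.8$. For $t>0.8$ we have $s>0.9$, so $\Rh>1-2h_2(0.05)>1/3\geq\Ru/3$.
\end{proof}

The bounds are much closer than a factor of three at high scores. For $s=1-\delta$, expanding \eqref{eq:Rh} and \eqref{eq:Ru} gives
\begin{equation}
\mathcal E_M(1-\delta)=1-\delta\log(1/\delta)+O(\delta),
\end{equation}
uniformly in $M$. For ten parties at $s=0.95$, the rate of Ref.~\cite{PW} is about $0.074$, whereas \eqref{eq:main} places the optimum between $0.66$ and $0.71$. At $s=0.75$, Refs.~\cite{AB,PW} certify nothing, whereas the optimum lies between $0.035$ and $0.093$ for every $M$.

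The linear growth at the threshold cannot be obtained from self-testing alone. The optimal fidelity guarantee is $F=(1+t)/2$ with $t=(\sqrt2s-1)/(\sqrt2-1)$~\cite{KZ}. The state $\rho_t$ has this fidelity with a GHZ state, yet $E_D(\rho_t)\leq\phi(t)\leq t^2$. Any rate that uses only $F$ is therefore $O((s-1/\sqrt2)^2)$.

\section{Conclusion}

We have shown that the MABK protocol certifies GHZ entanglement at a rate that does not decay with the number of parties, and that it does so for every score above the biseparable bound. The optimal rate is the IID quantity $\mathcal E_M(s)$, so memory in the source costs nothing asymptotically. Our explicit bounds determine this rate within a factor of three everywhere, and they fix the leading term of its deficit near the maximal score.

Several questions remain. We do not have a closed form for $\mathcal E_M(s)$, and we do not know whether it depends on $M$. Near the threshold, the ratio $\mathcal E_M(s)/(2s^2-1)$ is confined between $2/7$ and $1/(2\ln2)+o(1)$, and we have not tried to optimize the constant $2/7$.

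Our finite-length bound is explicit only for the rate $\Rh$. For larger rates, the block length in Proposition~\ref{prop:iid} comes from a compactness argument and may depend strongly on $M$. An explicit finite-length analysis of the recurrence stage would be useful for experiments with small violations. It would also be interesting to go beyond the sequential model, and to treat Bell tests with more inputs or outputs, for which the qubit reduction is unavailable.

\appendix

\section{Structure of the MABK Operator}\label{app:mabk}

The recursion for $\mathcal K_M$, added to $\mathrm i$ times its barred version, reads
\begin{multline}
\mathcal K_M+\mathrm i\overline{\mathcal K}_M\\=\frac{1-\mathrm i}{2}\left(\mathcal K_{M-1}+\mathrm i\overline{\mathcal K}_{M-1}\right)\otimes\left(O_0^M+\mathrm iO_1^M\right).
\end{multline}
Iterating and taking the Hermitian part gives
\begin{equation}\label{eq:B}
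B=e^{-\mathrm i(M-1)\pi/4}\bigotimes_{i=1}^MC_i+\text{h.c.},\quad C_i\coloneqq\frac{O_0^i+\mathrm iO_1^i}{2}.
\end{equation}
Expanding the product yields \eqref{eq:expand}.

\medskip
\begin{proof}[Proof of Lemma~\ref{lem:jordan}]
Append a qubit in the state $\ket0$, and replace $O_x$ by $O_x\otimes\sigma_z+\sqrt{I-O_x^2}\otimes\sigma_x$. These operators square to the identity and compress to $O_x$. By Jordan's lemma, they split into common irreducible blocks of dimension at most two. Enlarge each one-dimensional block by a vector on which both eigenvalues are reversed. In every block, both operators are now traceless qubit observables. A change of basis places their Bloch vectors in the equatorial plane.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
Each $C_i$ has zero diagonal, so $B$ maps each computational basis vector to a multiple of its complement. Writing $\bra{1,\bar u}B\ket{0,u}=\mu_ue^{\mathrm i\theta_u}$ with $\mu_u\geq0$ gives the stated eigenvectors. By \eqref{eq:B},
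\begin{multline}
2\sum_u\mu_u^2=\Tr B^2=2\prod_i\Tr[C_iC_i^\dagger]\\+2\operatorname{Re}\Big((-\mathrm i)^{M-1}\prod_i\Tr[C_i^2]\Big).
\end{multline}
Here $\Tr[C_iC_i^\dagger]=1$, while $\Tr[C_i^2]=\frac{\mathrm i}2\Tr[O_0^iO_1^i]$ is purely imaginary. Since $(-\mathrm i)^{M-1}\mathrm i^M=\mathrm i$, the second term vanishes.
\end{proof}

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

The convex function $\phi$ lies above its tangent at $3/4$. That is, $\phi(y)\geq m-2+my$, where $m\coloneqq\frac12\log7=1.40367\ldots$. The function $my-\frac87\ln y$ is smallest at $y=8/(7m)$. Hence
\begin{equation}
\phi(y)-\tfrac87\ln y\geq m-2+\tfrac87\left(1+\ln\tfrac{7m}8\right)=0.7814\ldots,
\end{equation}
which proves \eqref{eq:s1}.

The derivative of $g(x)$ with respect to $\ln x$ is $x\log(1+1/x)$, which is increasing. The left-hand side of \eqref{eq:s2} is thus convex in $\ln x$, and it suffices to check the two endpoints:
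\begin{align}
g(\tfrac1{12})+\tfrac17\ln12&<0.4239+0.3550<0.78,\\
g(\tfrac1{144})+\tfrac17\ln144&<0.0599+0.7100<0.78 .
\end{align}
The second line includes the bound $g(1/144)<0.06$.

For \eqref{eq:s3}, put $r=q^4$. The claim becomes $(1-q^4)^2\leq2(1-q)$, which follows from $(1-q^4)(1+q)(1+q^2)\leq2$. Put $z=q^2$ and use $(1+q)^2\leq2(1+z)$. The square of the last left-hand side is then at most $2(1-z)^2(1+z)^5$. This is largest at $z=3/7$, where it equals $3200000/823543<4$.

\section{Proof of Lemma~\ref{lem:uniform}}\label{app:uniform}

Fix $\sigma\in\mathcal C$. Choose $R'\in(R,E_D(\sigma))$, a small $\zeta>0$, and a block length $b$ so large that two conditions hold. First, $(1-4\zeta)R'-4/b>R$. Second, some LOCC channel maps $\sigma^{\otimes b}$ to $\Phi^{\otimes m}$, with $m\geq bR'$ and infidelity below $\zeta$. By continuity, the same channel has infidelity below $\zeta$ for all states in an open neighborhood of $\sigma$.

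Apply this channel to $\ell$ independent blocks of such a state. A measurement in the GHZ basis would give the all-zero outcome on each block with probability above $1-\zeta$. By Hoeffding's inequality, at most $2\zeta\ell$ blocks give any other outcome, except with probability $e^{-2\zeta^2\ell}$.

At most $2^{\ell(1+2\zeta m)}$ strings in $\{0,1\}^{\ell m}$ have at most $2\zeta\ell$ nonzero blocks. Apply Lemma~\ref{lem:hash} with all distributions uniform on this set, with $S=\ell m-2\ell(1+2\zeta m)$, and with $k=\ell$. We obtain at least $\ell[(1-4\zeta)m-4]-2$ GHZ states, with infidelity at most $M2^{-\ell}+e^{-2\zeta^2\ell}$. Throughout the neighborhood, this is a fixed rate strictly above $R$ with exponentially small error.

By compactness, finitely many such neighborhoods cover $\mathcal C$. There is also a radius $\delta>0$ such that every ball of radius $\delta$ in $\mathcal C$ lies in one of them. The parties spend a fixed fraction of their $N$ copies on tomography with local measurements. By Hoeffding's inequality, they obtain an estimate $\hat\sigma\in\mathcal C$ at distance less than $\delta$ from the true state, except with a probability that is exponentially small uniformly over $\mathcal C$.

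On the remaining copies, they run the protocol of a neighborhood that contains the ball around $\hat\sigma$. The finitely many rates all exceed $R$. If the fraction used for tomography is small enough, the output therefore contains at least $\lceil RN\rceil$ GHZ states for all large $N$. The total infidelity is exponentially small in $N$.

\begin{thebibliography}{99}
\bibitem{HBB} M. Hillery, V. Bu\v zek, and A. Berthiaume, Phys. Rev. A \textbf{59}, 1829 (1999).
\bibitem{Murta} G. Murta, F. Grasselli, H. Kampermann, and D. Bru\ss, Adv. Quantum Technol. \textbf{3}, 2000025 (2020).
\bibitem{Eldredge} Z. Eldredge, M. Foss-Feig, J. A. Gross, S. L. Rolston, and A. V. Gorshkov, Phys. Rev. A \textbf{97}, 042337 (2018).
\bibitem{AB} R. Arnon-Friedman and J.-D. Bancal, Device-independent certification of one-shot distillable entanglement, New J. Phys. \textbf{21}, 033010 (2019).
\bibitem{PW} A. Philip and M. M. Wilde, Device-independent certification of multipartite distillable entanglement, arXiv:2408.01357.
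\bibitem{Mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).
\bibitem{Ardehali} M. Ardehali, Phys. Rev. A \textbf{46}, 5375 (1992).
\bibitem{BK} A. V. Belinskii and D. N. Klyshko, Phys. Usp. \textbf{36}, 653 (1993).
\bibitem{ASW} A. Ac\'in, V. Scarani, and M. M. Wolf, Bell inequalities and distillability in $N$-quantum-bit systems, Phys. Rev. A \textbf{66}, 042323 (2002).
\bibitem{Masanes} Ll. Masanes, Asymptotic violation of Bell inequalities and distillability, Phys. Rev. Lett. \textbf{97}, 050503 (2006).
\bibitem{ZZM} Y. Zhu, X. Zhang, and X. Ma, Interplay among entanglement, measurement incompatibility, and nonlocality, arXiv:2303.08407.
\bibitem{Kaniewski} J. Kaniewski, Phys. Rev. Lett. \textbf{117}, 070402 (2016).
\bibitem{Cao} S. Cao, X. Zhang, F. Shi, and Q. Zhao, Size-independent robustness in multipartite Bell self-testing, arXiv:2608.30851.
\bibitem{KZ} A. Kreindel and A. L. Zabokritskiy, Optimal GHZ extraction from MABK violations, arXiv:2610.08516.
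\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{MS} E. N. Maneva and J. A. Smolin, Improved two-party and multi-party purification protocols, Contemp. Math. \textbf{305}, 203 (2002).
\bibitem{CL} K. Chen and H.-K. Lo, Multi-partite quantum cryptographic protocols with noisy GHZ states, arXiv:quant-ph/0404133.
\bibitem{BBPSSW} C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, Phys. Rev. Lett. \textbf{76}, 722 (1996).
\bibitem{Murao} M. Murao, M. B. Plenio, S. Popescu, V. Vedral, and P. L. Knight, Phys. Rev. A \textbf{57}, R4075 (1998).
\bibitem{CKR} M. Christandl, R. K\"onig, and R. Renner, Phys. Rev. Lett. \textbf{102}, 020504 (2009).
\bibitem{DSW} R. Duan, S. Severini, and A. Winter, IEEE Trans. Inf. Theory \textbf{62}, 5260 (2016).
\bibitem{LW} C. Lancien and A. Winter, J. Math. Phys. \textbf{58}, 092203 (2017).
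\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{SG} V. Scarani and N. Gisin, J. Phys. A \textbf{34}, 6043 (2001).
\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. A \textbf{64}, 032112 (2001).
\bibitem{SW} F. Salek and A. Winter, New protocols for conference key and multipartite entanglement distillation, arXiv:2308.01134.
\bibitem{HTW} M. Hayashi, H. Tyagi, and S. Watanabe, IEEE Trans. Inf. Theory \textbf{62}, 3796 (2016).
\bibitem{Azuma} K. Azuma, T\^ohoku Math. J. \textbf{19}, 357 (1967).
\bibitem{GL} D. Gottesman and H.-K. Lo, IEEE Trans. Inf. Theory \textbf{49}, 457 (2003).
\bibitem{Tirone} S. Tirone, F. A. Mele, V. Giovannetti, and L. Lami, Universal entanglement distillation, arXiv:2609.40080.
\bibitem{Takagi} R. Takagi, K. Watanabe, T. Matsuura, H. Arai, and M. Hayashi, Universal distillation of quantum entanglement, arXiv:2609.40215.
\bibitem{Datta} N. Datta, Robustness of entanglement manipulation for almost i.i.d. sources, arXiv:2606.06392.
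\bibitem{MR} G. Mazzola and R. Renner, Operational transformation rates of quantum states, arXiv:2610.02025.
\bibitem{Acin} A. Ac\'in, N. Brunner, N. Gisin, S. Massar, S. Pironio, and V. Scarani, Phys. Rev. Lett. \textbf{98}, 230501 (2007).
\bibitem{AL} R. Arnon-Friedman and F. Leditzky, IEEE Trans. Inf. Theory \textbf{67}, 6606 (2021).
\bibitem{KHD} E. Kaur, K. Horodecki, and S. Das, Upper bounds on device-independent quantum key distribution rates in static and dynamic scenarios, arXiv:2107.06411.
\bibitem{Rains} E. M. Rains, Bound on distillable entanglement, Phys. Rev. A \textbf{60}, 179 (1999).
\end{thebibliography}

\end{document}
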